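\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\vglue15pt
\centerline{\LARGE A short proof of the tail estimate for the}

\bigskip
\centerline{\LARGE critical killed branching random walk}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} A\"id\'ekon proved that a critical
branching random walk, killed below zero, produces more than $n$ particles
with probability of order $1/(n\ln^2 n)$. We give a short, self-contained
proof. It compares the second and third moments of the population confined
to an interval, and needs a single random walk estimate. The bounds obtained
are uniform in $n$ and in the starting point.

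}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an integer $b\ge2$ and a real random variable $X$. Let $\mathcal T$ be
the rooted tree in which every vertex has $b$ children, and write $v\le u$
when $v$ lies on the path from the root to $u$, endpoints included. The
vertices $v$ other than the root carry independent copies $X_v$ of $X$. Under
$P^x$, the root is placed at $x\ge0$ and the particle $u$ at
$$
S(u):=x+\sum_{v\le u,\ v\neq{\rm root}}X_v .
$$
A particle $u$ is alive if $S(v)\ge0$ for all $v\le u$. The total progeny $Z$
is the number of living particles.

\bigskip

Aldous \cite{aldous} predicted that, at criticality, $Z$ is integrable and
$Z\ln Z$ is not. Pemantle \cite{pemantle} treated steps $\pm1$, and
Addario-Berry and Broutin \cite{addario} established the prediction for
general steps. A\"id\'ekon \cite{aidekon} then found the order of $P^x(Z>n)$;
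this is the theorem reproved here. An asymptotic equivalent, for general
reproduction laws, was later obtained by A\"id\'ekon, Hu and Zindy \cite{ahz}
through a much longer argument. In continuous time, Maillard \cite{maillard}
found exact asymptotics for branching Brownian motion from the F-KPP
equation, and Profeta \cite{profeta} adapted the approach of \cite{aidekon}
to spectrally negative L\'evy motions.

\bigskip

Let $\phi(t):=E[\e^{tX}]$. Our hypotheses are that
\begin{itemize}
\item $\phi$ has a minimum at some $\rho>0$, and is finite in a neighbourhood
of $\rho$;
\item the process is critical, that is, $b\,\phi(\rho)=1$.
\end{itemize}
The law of $X$ may be lattice, and nothing is required of its left tail.

\begin{theorem}\label{main}
There are constants $C_1,C_2>0$, depending only on $b$ and on the law of $X$,
such that for all $x\ge0$ and all $n\ge3$,
$$
C_1\min\Big\{1,\frac{(1+x)\e^{\rho x}}{n\ln^2 n}\Big\}
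\le P^x(Z>n)\le
C_2\min\Big\{1,\frac{(1+x)\e^{\rho x}}{n\ln^2 n}\Big\}.
$$
\end{theorem}

For fixed $x$ and large $n$, the minimum is the second term, and we get
Theorem 1.1 of \cite{aidekon}.

\bigskip

Here is the idea, for $\rho=1$. Add a second killing barrier at the level $k$
given by $\e^k/k=n$, and let $Z_k$ be the size of the remaining population.
The mean of $Z_k$ comes mostly from small trees, so the usual second moment
method does not detect the rare event $\{Z>n\}$. In \cite{aidekon}, that
method is applied twice: first to send a particle to level $k$, then to make
its progeny large. This takes two spine computations and three estimates on
path functionals weighted by overshoots, which rely in turn on an overshoot
theorem of Chang \cite{chang}. We use instead the second and third moments of
$Z_k$. Both are governed by the rare event, and H\"older's inequality between
them gives the lower bound directly. Moreover, every quantity that we need is
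the expected sum of an exponential over the particles of the interval. One
elementary lemma estimates all these sums.

\bigskip

The second barrier, its height, and the splitting used for the upper bound
are taken from \cite{aidekon}. The many-to-one formula (see \cite{shi}) and
the computation of moments through common ancestors (see \cite{manytofew})
are classical; a continuous-time version of the moment recursion of Section 3
appears in \cite{profeta}. Our use of H\"older's inequality is a variant of
the Paley--Zygmund argument. No result of these works is assumed below.

\bigskip

The random walk lemma occupies Section 2. We deduce from it the moments of
$Z_k$ in Section 3, and the cost of removing the second barrier in Section 4.
Section 5 concludes.

\bigskip

The letters $c$ and $C$ denote positive constants which may change from line
to line. They may depend on $b$, on the step distribution and on the
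exponents $\alpha$, $\theta$ below, but never on $x$, $k$ or $n$. We write
$f\asymp g$ for $cg\le f\le Cg$.

\section{An estimate for one-dimensional random walks}

Under $Q^x$, let $R_j=x+Y_1+\dots+Y_j$, where the $Y_i$ are independent
copies of a variable $Y$ such that
$$
(H)\qquad E_Q[Y]=0,\quad Q(Y=0)<1,\quad
E_Q[\e^{\delta|Y|}]<\infty\ \mbox{ for some }\delta>0 .
$$
For a real $k\ge1$ and $x\in[0,k]$, let
$\tau:=\inf\{j\ge1: R_j\notin[0,k]\}$. Choose $a>0$ with $Q(Y>a)>0$. A run of
more than $k/a$ steps larger than $a$ forces an exit, so
$E_Q^x[\tau]<\infty$. By Wald's identity, $R_\tau$ is integrable and
\begin{equation}\label{wald}
E_Q^x[R_\tau\mid R_1]=R_1,\qquad E_Q^x[R_\tau]=x .
\end{equation}

\begin{lemma}\label{walk}
Assume $(H)$ and let $\alpha>0$. For $k\ge1$ and $x\in[0,k]$,
\begin{equation}\label{green}
E_Q^x\Big[\sum_{j=0}^{\tau-1}\e^{\alpha(R_j-k)}\Big]\asymp\frac{1+x}{k},
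\qquad
E_Q^x\Big[\sum_{j=0}^{\tau-1}\e^{-\alpha R_j}\Big]\asymp\frac{1+k-x}{k}.
\end{equation}
\end{lemma}

\noindent{\it Proof}. The reflected walk $k-R$ satisfies $(H)$ and has the
same exit time, so the second estimate follows from the first. Call
$g_\alpha$ the first expectation; it is at most $E_Q^x[\tau]$, hence finite.

Suppose first that $\alpha\le\delta$. Then $\lambda:=E_Q[\e^{\alpha Y}]$ is
finite, and $\lambda>1$ by strict convexity. Let $A\ge0$. If $R_\tau>k+A$,
the last step is larger than $A$. Since $Y_{j+1}$ is independent of
$(R_0,\dots,R_j)$, summing over the possible times of this step gives
\begin{equation}\label{last}
E_Q^x\big[\e^{\alpha(R_\tau-k)};\,R_\tau>k+A\big]
\le E_Q[\e^{\alpha Y};\,Y>A]\;g_\alpha .
\end{equation}

For the lower bound, note that $R_\tau$ is either negative or larger than
$k$, so that
$R_\tau^+\le(k+1/\alpha)\,\e^{\alpha(R_\tau-k)}{\bf 1}_{\{R_\tau>k\}}$. By
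(\ref{last}) with $A=0$, then (\ref{wald}) and Jensen's inequality,
$$
(k+1/\alpha)\,\lambda\, g_\alpha\ge E_Q^x[R_\tau^+]\ge E_Q^x[R_1^+]
\ge\max\{x,E_Q[Y^+]\}.
$$
As $E_Q[Y^+]>0$ and $k\ge1$, this gives $g_\alpha\ge c(1+x)/k$.

For the upper bound, add up the increments of $\e^{\alpha(R_j-k)}$ until time
$\tau$ and take expectations:
$$
(\lambda-1)\,g_\alpha=E_Q^x[\e^{\alpha(R_\tau-k)}]-\e^{\alpha(x-k)} .
$$
The event $\{R_\tau<0\}$ contributes at most $\e^{\alpha(x-k)}$ to the
expectation on the right. Hence, by (\ref{last}),
$$
(\lambda-1)\,g_\alpha\le \e^{\alpha A}\,Q^x(R_\tau>k)
+E_Q[\e^{\alpha Y};\,Y>A]\;g_\alpha .
$$
Fix $A$ so that $E_Q[\e^{\alpha Y};\,Y>A]\le(\lambda-1)/2$. The last term is
then absorbed by the left-hand side, which leaves
\begin{equation}\label{absorb}
g_\alpha\le C\,Q^x(R_\tau>k).
\end{equation}
In particular $g_\alpha\le C$, and (\ref{last}) with $A=0$ yields
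$E_Q^x[(R_\tau-k)^+]\le\lambda g_\alpha/\alpha\le C$. For the reflected walk,
this bound reads $E_Q^x[R_\tau^-]\le C$. By (\ref{wald}),
$$
k\,Q^x(R_\tau>k)\le E_Q^x[R_\tau^+]=x+E_Q^x[R_\tau^-]\le x+C,
$$
and (\ref{absorb}) gives $g_\alpha\le C(1+x)/k$.

Finally, let $\alpha>\delta$. The upper bound holds because
$g_\alpha\le g_\delta$. Take $t\in(0,1)$ with
$\delta=t\alpha+(1-t)\delta/2$. H\"older's inequality gives
$g_\delta\le g_\alpha^{\,t}\,g_{\delta/2}^{1-t}$, and the lower bound follows
since $g_\delta\asymp g_{\delta/2}\asymp(1+x)/k$. $\Box$

\section{Moments of the population in an interval}

Multiplying $X$ and $x$ by $\rho$ does not change $Z$, and
$1+\rho x\asymp1+x$. We therefore assume from now on that $\rho=1$.

For $k\ge1$, let
$$
\cZ_k:=\{u\in\mathcal T:\ S(v)\in[0,k]\mbox{ for all }v\le u\},
\qquad Z_k:=\#\cZ_k .
$$
For $x\in[0,k]$ and a measurable function $f\ge0$ on $[0,k]$, set
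$$
m_p(x):=E^x[Z_k^p],\qquad Gf(x):=E^x\Big[\sum_{u\in\cZ_k}f(S(u))\Big].
$$
We also use the notation
$$
N_k:=\frac{\e^k}{k},\qquad \pi_k(x):=\frac{(1+x)\,\e^{x-k}}{k},\qquad
f_\theta(x):=\e^{\theta(x-k)} .
$$

\begin{lemma}\label{first}
Let $\theta>1$. For $k\ge1$ and $x\in[0,k]$,
$$
Gf_\theta(x)\asymp\pi_k(x),\qquad m_1(x)\asymp N_k\,(1+k-x)\,\e^{x-k}.
$$
\end{lemma}

\noindent{\it Proof}. Give $Y$ the law $b\,\e^{y}P(X\in dy)$, whose mass is
$b\phi(1)=1$. Then $E_Q[\e^{tY}]=b\phi(1+t)$ is finite for small $|t|$, and
$E_Q[Y]=b\phi'(1)=0$. If $Y$ vanished almost surely, so would $X$, and we
would have $b=1$. Thus $(H)$ holds.

There are $b^j$ particles in generation $j$, and $b^j$ times the law of $j$
independent copies of $X$ has density $\e^{-(y_1+\dots+y_j)}$ with respect to
the law of $(Y_1,\dots,Y_j)$. Summing over $j$, we get the many-to-one
formula
$$
Gf(x)=E_Q^x\Big[\sum_{j=0}^{\tau-1}\e^{x-R_j}f(R_j)\Big].
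$$
For $f=f_\theta$, apply the first estimate of (\ref{green}) with
$\alpha=\theta-1$. For $f=1$, apply the second with $\alpha=1$. $\Box$

\bigskip

The next result says that, as far as its second and third moments are
concerned, $Z_k$ behaves like a variable equal to $N_k$ with probability
$\pi_k(x)$ and to zero otherwise.

\begin{proposition}\label{moments}
For $k\ge1$ and $x\in[0,k]$,
$$
E^x[Z_k^2]\asymp N_k^2\,\pi_k(x),\qquad E^x[Z_k^3]\le C N_k^3\,\pi_k(x).
$$
\end{proposition}

\noindent{\it Proof}. Write $Z_k=\xi_0+\xi_1+\dots+\xi_b$, where $\xi_0=1$
counts the root and $\xi_i$ counts the particles of $\cZ_k$ in the subtree of
its $i$th child. These variables are independent, and $\xi_1,\dots,\xi_b$
have mean $(m_1-1)/b$.

The variable $Z_k^p$ counts the ordered $p$-tuples of elements of $\cZ_k$.
The expected number of those whose most recent common ancestor is the root
equals
$$
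r_p(x):=E^x\big[Z_k^p-\xi_1^p-\dots-\xi_b^p\big].
$$
Every tuple has its most recent common ancestor in $\cZ_k$. Sorting the
tuples according to this ancestor, and using the branching property there, we
obtain $m_p=Gr_p$.

By independence, and since $b\ge2$ and $m_1\ge1$,
$$
r_2=m_1^2-(m_1-1)^2/b\ \in\ [\,m_1^2/2,\ m_1^2\,].
$$
When three indices are not all equal, one of them differs from both others.
Expanding $(\xi_0+\dots+\xi_b)^3$ therefore gives
$$
r_3(x)\le1+3\sum_{i=0}^bE^x[\xi_i]\,E^x[(Z_k-\xi_i)^2]
\le4\,m_1(x)\,m_2(x).
$$
We have shown that
\begin{equation}\label{recursion}
m_2\asymp G(m_1^2),\qquad m_3\le4\,G(m_1m_2).
\end{equation}

Since $1\le1+z\le4\e^{z/4}$ for $z\ge0$, Lemma \ref{first} gives
$cN_kf_1\le m_1\le CN_kf_{3/4}$ on $[0,k]$. By (\ref{recursion}),
$$
cN_k^2\,Gf_2\le m_2\le CN_k^2\,Gf_{3/2},
$$
so $m_2\asymp N_k^2\pi_k$ by the same lemma. Finally, $\pi_k\le2f_1$ on
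$[0,k]$. Hence $m_1m_2\le CN_k^3f_{7/4}$, and
$m_3\le CN_k^3\,Gf_{7/4}\le CN_k^3\pi_k$. $\Box$

\section{Removal of the upper barrier}

Let $M$ be the supremum of the positions of the living particles.

\begin{proposition}\label{barrier}
For $k\ge1$ and $x\in[0,k]$,
$$
P^x(M>k)\le C\pi_k(x),\qquad E^x[(Z\wedge N_k)^2]\le CN_k^2\,\pi_k(x).
$$
\end{proposition}

\noindent{\it Proof}. Fix $\theta>1$ with $\phi(\theta)<\infty$. If $M>k$,
some particle of $\cZ_k$ has a child above $k$. A particle at $y$ has such a
child with probability at most
$bP(y+X>k)\le b\,\phi(\theta)f_\theta(y)$. By Lemma \ref{first},
$$
P^x(M>k)\le b\,\phi(\theta)\,Gf_\theta(x)\le C\pi_k(x).
$$
On $\{M\le k\}$ we have $Z=Z_k$. Therefore
$(Z\wedge N_k)^2\le Z_k^2+N_k^2\,{\bf 1}_{\{M>k\}}$, and Proposition
\ref{moments} gives the second bound. $\Box$

\section{Proof of Theorem \ref{main}}

Given $n\ge3$, let $k\ge1$ be the solution of $N_k=n$. Then
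$\ln n=k-\ln k$ lies in $[k/2,k]$, so that for all $x\ge0$,
$$
\pi_k(x)=\frac{(1+x)\,\e^x}{nk^2}\asymp\frac{(1+x)\,\e^x}{n\ln^2n}.
$$
We must show that $P^x(Z>n)\asymp\min\{1,\pi_k(x)\}$. Both sides are
nondecreasing in $x$ and at most $1$, and $1\le\pi_k(k)\le2$. It is thus
enough to prove that $P^x(Z>n)\asymp\pi_k(x)$ for $x\in[0,k]$.

\bigskip

\noindent{\it Lower bound}. We raise the barrier to $\ell:=k+A$, where
$A\ge0$. Since $\ell\le(1+A)k$,
$$
N_\ell^2\,\pi_\ell(x)\ge\frac{\e^A}{(1+A)^3}\,N_k^2\,\pi_k(x),
\qquad
\pi_\ell(x)\ge\frac{\e^{-A}}{1+A}\,\pi_k(x).
$$
Use Proposition \ref{moments} at level $\ell$ and Proposition \ref{barrier}
at level $k$. Their constants do not depend on the level, so we can fix $A$,
independently of $n$ and $x$, in such a way that
$$
E^x[(Z\wedge n)^2]\le\tfrac12\,E^x[Z_\ell^2].
$$
On $\{Z\le n\}$ we have $Z_\ell\le Z\wedge n$, so this event carries at most
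half of $E^x[Z_\ell^2]$. By H\"older's inequality,
$$
\tfrac12\,E^x[Z_\ell^2]\le E^x[Z_\ell^2;\,Z>n]
\le \big(E^x[Z_\ell^3]\big)^{2/3}\,P^x(Z>n)^{1/3}.
$$
Proposition \ref{moments} now yields
$$
P^x(Z>n)\ge\frac{\big(E^x[Z_\ell^2]\big)^3}{8\,\big(E^x[Z_\ell^3]\big)^2}
\ge c\,\pi_\ell(x)\ge c\,\pi_k(x).\qquad\Box
$$

\bigskip

\noindent{\it Upper bound}. By Markov's inequality and Proposition
\ref{barrier},
$$
P^x(Z>n)\le n^{-2}\,E^x[(Z\wedge n)^2]\le C\pi_k(x).\qquad\Box
$$

\begin{thebibliography}{10}

\bibitem{addario}
L.~Addario-Berry and N.~Broutin.
Total progeny in killed branching random walk.
{\em Probab. Theory Related Fields}, 151:265--295, 2011.

\bibitem{aidekon}
E.~A\"id\'ekon.
Tail asymptotics for the total progeny of the critical killed branching
random walk.
{\em Electron. Commun. Probab.}, 15:522--533, 2010. arXiv:0911.0877.

\bibitem{ahz}
E.~A\"id\'ekon, Y.~Hu and O.~Zindy.
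The precise tail behavior of the total progeny of a killed branching random
walk.
{\em Ann. Probab.}, 41:3786--3878, 2013.

\bibitem{aldous}
D.~Aldous.
Power laws and killed branching random walk. Open problem,
{\tt www.stat.berkeley.edu/\textasciitilde aldous/Research/OP/brw.html}.

\bibitem{chang}
J.~T. Chang.
Inequalities for the overshoot.
{\em Ann. Appl. Probab.}, 4:1223--1233, 1994.

\bibitem{manytofew}
S.~C. Harris and M.~I. Roberts.
The many-to-few lemma and multiple spines.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:226--242, 2017.

\bibitem{maillard}
P.~Maillard.
The number of absorbed individuals in branching Brownian motion with a
barrier.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:428--455, 2013.

\bibitem{pemantle}
R.~Pemantle.
Unpublished manuscript, 1999. Described in \cite{addario}.

\bibitem{profeta}
C.~Profeta.
Total progeny for spectrally negative branching L\'evy processes with
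absorption. arXiv:2506.04783, 2025.

\bibitem{shi}
Z.~Shi.
{\em Branching Random Walks}.
Lecture Notes in Mathematics 2151, Springer, 2015.

\end{thebibliography}

\end{document}
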